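# A short proof of the Lehmann-unbiased constrained Cramér–Rao bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nitzan, Routtenberg and Tabrikian proved a Cramér–Rao-type bound on the weighted mean-squared error of locally C-unbiased estimators under equality constraints, and characterized equality. We prove their theorem in full by differentiating one integral and expanding one square. This gives an exact formula for the excess risk, which contains both the bound and its equality case. Singular weights and singular information matrices need no separate treatment.

## 1. Previous work and what is new

The Lehmann-unbiased constrained Cramér–Rao bound (LU-CCRB) is Theorem 3 of [1]. I know of three derivations.

1. The general proof [1, Appendix B] applies the Cauchy–Schwarz inequality to a postulated auxiliary vector. A separate argument treats equality.
2. A Lagrange multiplier derivation [1, Appendix F] motivates that vector. It is carried out only for the identity weight, with the matrix $\Gamma$ below invertible.
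3. The same authors recover the bound as a limit of Barankin-type bounds [2]. This requires unbiasedness at additional test points and an interchange of limits.

Only the first is carried out at full strength, so it is the benchmark here. The ordinary constrained bound has other derivations, for example by norm minimization [3] and by Schur complements [4]. Those results assume a prescribed bias gradient, which C-unbiasedness does not provide.

The present proof makes two simplifications.

- We differentiate the unbiasedness condition under the integral, keeping the tangent vector and the density together as one factor. This produces the auxiliary vector and its correlation with the error in a single step.
- We prove an identity for the excess risk. This removes the Cauchy–Schwarz step and the whole equality argument.

Both techniques are classical. Differentiating an unbiased estimating equation is the basic step in Godambe [5], and the minimum-norm view of variance bounds goes back to Barankin [6]. Products of tangent vectors and densities also occur, at finitely many test points, in [2]. The auxiliary vector and the moment identities (3) and (4) below are due to [1]. The contribution is the shorter route to the theorem, together with the remainder formula (1). No result from these papers is used in the proof.

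## 2. The theorem

We use the setting of [1]. An observation $x$ has density $p(x;\theta)$. The parameter $\theta\in\mathbb R^M$ satisfies $f(\theta)=0$, where $f:\mathbb R^M\to\mathbb R^K$ is continuously differentiable and its Jacobian has rank $K<M$ on the constraint set. Put $d=M-K$. The columns $u_1(\theta),\dots,u_d(\theta)$ of $U(\theta)$ form an orthonormal basis of $\ker\nabla f(\theta)$.

Fix a point $\theta_0$ of the constraint set. Functions, derivatives and expectations written without a parameter are taken at $\theta_0$. Let
$$
v=(\nabla_\theta\log p)^T,\qquad J=\mathbb E[vv^T],\qquad V_m=\nabla u_m .
$$
Fix a symmetric positive semidefinite weight $W$, and write $R=W^{1/2}$ and $|z|_W^2=z^TWz$. For an estimator $\hat\theta$ with values in $\mathbb R^M$, put
$$
e=\hat\theta-\theta_0,\qquad b(\theta)=\mathbb E_\theta[\hat\theta-\theta].
$$
Its weighted mean-squared error is $\mathbb E|e|_W^2$. It is **locally C-unbiased** at $\theta_0$ if

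- **(U1)** $U^TWb=0$;
- **(U2)** $\nabla(u_m^TWb)\,U=0$ for $m=1,\dots,d$.

Condition (U2) is printed in [1] with the product rule expanded, as $b^TWV_mU=-u_m^TW(\nabla b)U$.

The regularity assumptions are those of [1].

- **(C1)** Integration in $x$ commutes with differentiation at $\theta_0$. Precisely, $hv$ is integrable and $\nabla\,\mathbb E_\theta h=\mathbb E[hv^T]$ when $h$ is $1$ or a coordinate of $\hat\theta$. In particular, $\mathbb Ev=0$.
- **(C2)** $U(\theta)$ is differentiable at $\theta_0$.
- **(C3)** $J$ is finite.

Let $P$ be the orthogonal projector onto $(\operatorname{ran}RU)^\perp$, and let $\dagger$ denote the Moore–Penrose inverse. As in [1], define the $M\times d$ matrices
$$
S_m=W^\dagger RPR\,V_mU,\qquad T_m=W^\dagger W\,u_mv^TU,
$$
and put
$$
\Gamma=\big[S_m^TWS_k\big]_{m,k=1}^d+(U^TWU)\otimes(U^TJU),\qquad \psi=\operatorname{vec}(U^TWU).
$$
The LU-CCRB is $B=\psi^T\Gamma^\dagger\psi$. We abbreviate $Z_m=S_m+T_m$ and $Z=[Z_1\ \cdots\ Z_d]$.

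**Theorem.** *Under (C1)–(C3), every locally C-unbiased estimator satisfies*
$$
\mathbb E|e|_W^2\;=\;B+\mathbb E\,\big|e-Z\Gamma^\dagger\psi\big|_W^2. \tag{1}
$$
*In particular $\mathbb E|e|_W^2\ge B$, with equality if and only if $W^{1/2}e=W^{1/2}Z\Gamma^\dagger\psi$ almost surely.*

The last sentence is exactly Theorem 3 of [1], where the product $Z\Gamma^\dagger\psi$ is written out block by block.

## 3. Proof

**Differentiate.** We have
$$
u_m(\theta)^TWb(\theta)=\int(\hat\theta-\theta)^TW\,\big[u_m(\theta)\,p(x;\theta)\big]\,dx .
$$
The integrand is a linear combination of $p$ and the $\hat\theta_ip$, with coefficients that depend only on $\theta$ and are differentiable at $\theta_0$. So (C1) allows differentiation under the integral. The bracket has derivative $(V_m+u_mv^T)p$, and $\hat\theta-\theta$ has derivative $-I$. Thus (U2) says
$$
\mathbb E\big[e^TW(V_m+u_mv^T)U\big]=u_m^TWU. \tag{2}
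$$

Since $WW^\dagger R=R$, we have $WZ_m=(RPR\,V_m+Wu_mv^T)U$. Condition (U1) says that $PRb=Rb$, so $b^TRPR=b^TW$. As $b=\mathbb Ee$, the left side of (2) therefore equals $\mathbb E[e^TWZ_m]$. Placing these $d$ rows side by side gives
$$
\mathbb E[e^TWZ]=\psi^T. \tag{3}
$$

**Expand the square.** Each $S_m$ is constant, each $T_m$ has mean zero, and $T_m^TWT_k=(u_m^TWu_k)\,U^Tvv^TU$. Hence, block by block,
$$
\mathbb E[Z^TWZ]=\Gamma. \tag{4}
$$
Take $c=\Gamma^\dagger\psi$. By (3), (4) and $\Gamma^\dagger\Gamma\Gamma^\dagger=\Gamma^\dagger$,
$$
\mathbb E|e-Zc|_W^2=\mathbb E|e|_W^2-2\psi^Tc+c^T\Gamma c=\mathbb E|e|_W^2-B .
$$
This is (1). It holds even when the risk is infinite, because the integrands in (3) and (4) are integrable by (C1) and (C3). The remainder in (1) is nonnegative, and it vanishes exactly when $R(e-Zc)=0$ almost surely. $\qquad\blacksquare$

## 4. Comparison with the original proof

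The proof in [1, Appendix B] has twenty numbered displays, against five displays in Section 3. The table lists the steps behind this difference.

| Task | In [1] | Here |
|---|---|---|
| Find $Z$ | Postulated, and motivated by a separate Lagrange multiplier calculation | Read off from the derivative of $u_mp$ |
| Prove (3) | Split into bias and score terms, pass to traces, expand the projector in pseudo-inverses, insert the bias gradient, recombine | One differentiation, and $PRb=Rb$ |
| Prove (4) | Direct calculation | The same calculation |
| Obtain the bound | Apply Cauchy–Schwarz, substitute $c$, cancel a factor | Expand one square |
| Characterize equality | Introduce an unknown scalar $\zeta$, compute a second norm to get $\zeta^2=1$, return to (U2) to exclude $\zeta=-1$ | Read off from (1) |

In [1], the exclusion of $\zeta=-1$ is left to the reader. The cancellation and the deduction $\zeta^2=1$ also require $B>0$, so the case $B=0$ needs a separate, though easy, argument. Section 3 has no division and no case distinction.

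## 5. Two by-products

This section is not needed for the theorem. It shows that the same identities also shorten other parts of [1].

The first corollary says when the bound is the exact minimum. It extends the conclusion of [1, Appendix F] to every weight and to singular $\Gamma$. An analogous range condition for the ordinary constrained bound appears in [4].

**Corollary 1.** *Assume (C2) and (C3), and assume the differentiation rule in (C1) for $h=1$ and for the coordinates of $v$. A locally C-unbiased estimator satisfying (C1) exists if and only if $\psi\in\operatorname{ran}\Gamma$. In that case $\theta_0+Z\Gamma^\dagger\psi$ is such an estimator, and its risk at $\theta_0$ is $B$.*

*Proof.* Suppose such an estimator exists, and let $\Gamma a=0$. Then $RZa=0$ almost surely by (4), so $\psi^Ta=0$ by (3). Hence $\psi\in(\ker\Gamma)^\perp=\operatorname{ran}\Gamma$.

Conversely, let $\psi\in\operatorname{ran}\Gamma$ and take $e=Z\Gamma^\dagger\psi$. This is an affine function of $v$, so (C1) holds. Since $U^TRP=0$, we have $U^TW\,\mathbb EZ=0$, which gives (U1). Section 3 shows that, under (U1), condition (U2) is equivalent to (3). Equation (3) holds because $\mathbb E[Z^TWe]=\Gamma\Gamma^\dagger\psi=\psi$. Finally, (1) shows that the risk is $B$. $\blacksquare$

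As usual for a local bound, this minimizing estimator depends on $\theta_0$.

The second corollary recovers the comparison with the ordinary constrained bound [1, Proposition 5 and Appendix C], with an exact remainder. Put $H=U^TJU$. The hypothesis in [1] is $\operatorname{ran}(UU^T)\subseteq\operatorname{ran}(UHU^T)$. By comparing ranks, this means that $H$ is invertible.

**Corollary 2.** *Assume (C2), (C3) and $\mathbb Ev=0$, and let $H$ be invertible. Put $y=UH^{-1}U^Tv$ and $B_{\mathrm{CCRB}}=\operatorname{tr}(WUH^{-1}U^T)$. Then*
$$
B_{\mathrm{CCRB}}-B=\mathbb E\,\big|y-Z\Gamma^\dagger\psi\big|_W^2\;\ge\;0 .
$$

*Proof.* We have $\mathbb Ey=0$ and $\mathbb E[yv^T]U=U$. Hence
$$
\mathbb E[y^TWZ_m]=u_m^TW\,\mathbb E[yv^T]\,U=u_m^TWU,
$$
so (3) holds with $y$ in place of $e$. Expand the square as in Section 3, and use $\mathbb E|y|_W^2=B_{\mathrm{CCRB}}$. $\blacksquare$
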